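\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Qd}{\mathbb{Q}^d}
\newcommand{\Zdz}{\mathbb{Z}^d_{\neq 0}}
\newcommand{\mo}{\circledast}
\newcommand{\mt}{\odot}
\newcommand{\moop}{\circledast_{\mathrm{op}}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Thk}{\mathcal{T}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Den}{\mathcal{D}}
\newcommand{\IP}{\mathcal{IP}}
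\newcommand{\X}{\mathcal{X}}

\title[A short proof of the alignment theorem]{A short proof of the Bergelson--Glasscock alignment theorem in $\Zd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Glasscock proved that two multiplications on $\Zd$ without zero divisors have the same PS$^*$ sets exactly when their left multiplications span the same algebra of matrices. The main step is to find a set that is thick for one multiplication and not piecewise syndetic for the other. We give such a set by a formula. Its points are integer vectors whose digits, in one fixed sparse numeration, are the entries of a multiplication matrix. Uniqueness of digits then replaces the original inductive construction and the estimates that accompany it. The argument also covers arbitrary families of multiplications and sets of positive density. We end with short proofs of the two companion results, on IP$_r^*$ sets and on linear maps that preserve PS$^*$ sets.
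\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{proper multiplication} on $\Zd$ is an associative, bilinear operation $\mo$ on $\Zd$ with no zero divisors. It need not be commutative or have an identity. Orders in number fields and in rational quaternion division algebras give examples. Each such operation makes $\Zdz=\Zd\setminus\{0\}$ a cancellative semigroup.

A set $A\subseteq\Zdz$ is \emph{PS$^*$} for $\mo$ if to every finite $F\subseteq\Zdz$ there corresponds a finite $G\subseteq\Zdz$ such that
\begin{equation}\label{eq:witness}
\text{for every } x\in\Zdz, \text{ some } g\in G \text{ satisfies } F\mo g\mo x\subseteq A.
\end{equation}
We call $G$ a \emph{witness} for $F$ in $A$, and we write $\PS^*(\mo)$ for the class of all PS$^*$ sets.

This property links the additive and multiplicative structures of $\Zd$. The work of Furstenberg and Katznelson \cite{FK} shows that many sets of recurrence times are additively IP$_r^*$, and Bergelson and Glasscock \cite{BG2} showed that an additively IP$_r^*$ set, with $0$ removed, is PS$^*$ for every proper multiplication at once. To know how much this conclusion says, one must know when two multiplications give the same class. They settled that question in \cite{BG}. Our purpose is to prove their answer more simply.

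\subsection{Statement of results}

The following is the main theorem of \cite{BG}.

\begin{thmA}
Two proper multiplications $\mo$ and $\mt$ on $\Zd$ satisfy $\PS^*(\mo)=\PS^*(\mt)$ if and only if, for some $v,w\in\Zdz$,
\begin{equation}\label{eq:aligned}
x\mo v\mo y=x\mt w\mt y\qquad\text{for all } x,y\in\Zdz.
\end{equation}
\end{thmA}

As in \cite{BG}, multiplications related by \eqref{eq:aligned} are called \emph{aligned}. We also prove the stronger forms of Theorem A given there. The theorem holds for thick, syndetic, piecewise syndetic and positive density sets, and for non-aligned multiplications neither class contains the other (Theorem \ref{thm:if} and Corollary \ref{cor:onlyif}). Moreover, a single set can be thick for all members of a prescribed family of multiplications and small for every multiplication aligned with none of them (Theorem \ref{thm:main}).

Here that set is explicit. For example, let $c$ be a non-square integer and identify $\Z[\sqrt c]$ with $\Z^2$. The set
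\begin{equation}\label{eq:example}
\bigcup_{n\geq1}\Big\{(a+b\sqrt c)\big(2^{(2n+1)^2}+2^{(2n+2)^2}\sqrt c\big)\ \Big|\ a,b\in\Z,\ 0<\max(|a|,|cb|)\leq n\Big\}
\end{equation}
is thick for the multiplication of $\Z[\sqrt c]$. For every other non-square $c'$, its complement is PS$^*$ for the multiplication of $\Z[\sqrt{c'}]$.

The only earlier proof we know is the one in \cite{BG}, and three of its ideas are kept: compare the algebras of left multiplications, take a union of right translates of finite sets, and test that union against points in general position. In \cite{BG} the translates are chosen inductively, avoiding null spaces that depend on the competing multiplications. They are then separated by norm estimates, and smallness is obtained through a cofinite reformulation of density (Lemmas 5.6--5.8 and Theorem 5.9 there). We replace these steps by one observation, Lemma \ref{lem:digits}: for a fixed sequence of vectors $\xi_n$, unrelated to any multiplication, the vector $P\xi_n$ determines both $n$ and the integer matrix $P$, as long as $P$ is non-zero and not too large. On the algebraic side, evaluation at an identity element replaces the appeal to the Double Centralizer Theorem in \cite[Lemmas 3.3 and 3.4]{BG}.

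Storing a list of integers as the digits of one integer is the classical Kronecker substitution; see \cite{Ha}. The pigeonhole step that ends our proof is the familiar reason why thin sets in groups are not piecewise syndetic; see \cite{LP} and \cite[Section 2]{PP}.

The other two results announced in the introduction of \cite{BG} also have short proofs. Put $x\moop y=y\mo x$. The classes $\IP_r^*$ are defined in Section \ref{sec:classes}.

\begin{thmB}
Let $r\geq2$. Two proper multiplications $\mo$ and $\mt$ on $\Zd$ satisfy $\IP_r^*(\mo)=\IP_r^*(\mt)$ if and only if $\mt\in\{\mo,\moop\}$.
\end{thmB}

\begin{corC}
Let $\mo$ be a proper multiplication on $\Zd$, and let $T$ be a non-singular $d\times d$ integer matrix. Then $TA\in\PS^*(\mo)$ for all $A\in\PS^*(\mo)$ if and only if each $x\in\Zdz$ admits $c\in\Z\setminus\{0\}$ and $w\in\Zdz$ with
\begin{equation}\label{eq:normalize}
cT(x\mo y)=w\mo Ty\qquad\text{for all } y\in\Zdz.
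\end{equation}
\end{corC}

Section \ref{sec:classes} contains the definitions, and Section \ref{sec:algebra} the one algebraic lemma we need. Theorem A is proved in Section \ref{sec:A}. Sections \ref{sec:B} and \ref{sec:C}, on which it does not depend, treat Theorem B and Corollary C. No result of \cite{BG} is used in any proof.

\section{Classes of large sets}\label{sec:classes}

Let $S$ be a cancellative semigroup. The letters $F$, $G$ and $H$ always denote non-empty finite subsets of the semigroup at hand.

\begin{definition}
A set $A\subseteq S$ is
\begin{enumerate}[label=(\Roman*)]
\item \emph{thick} if for every $F$ there is an $x\in S$ with $Fx\subseteq A$;
\item \emph{syndetic} if $S\setminus A$ is not thick;
\item \emph{piecewise syndetic} if $\{y\in S\mid Fy\cap A\neq\emptyset\}$ is thick for some $F$;
\item \emph{of positive density} if $d^*(A)>0$, where
\[d^*(A)=\inf_F\,\max_{x\in S}\frac{|Fx\cap A|}{|F|};\]
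\item \emph{IP$_r$} if, for some $s_1,\dots,s_r\in S$, it contains all products $s_{i_1}\cdots s_{i_k}$ with $k\geq1$ and $i_1<\dots<i_k$, and \emph{IP} if the same holds for an infinite sequence.
\end{enumerate}
These classes are denoted by $\Thk$, $\Syn$, $\PS$, $\Den$, $\IP_r$ and $\IP$. For $S=(\Zdz,\mo)$ we write $\Thk(\mo)$, $d^*_{\mo}$, and so on.
\end{definition}

It is immediate that $\Thk\subseteq\PS\cap\Den$. In \cite{BG} the class $\Den$ is considered only for left amenable $S$, a restriction we will not need.

The \emph{dual} $\X^*$ of a class $\X$ consists of the sets that meet every member of $\X$. All of our classes are closed under supersets, so $A\in\X^*$ exactly when $S\setminus A\notin\X$. In particular $\Thk^*=\Syn$, and duality reverses inclusions in both directions. Also, $A\in\PS^*$ means that for no $F$ is $\{y\mid Fy\not\subseteq A\}$ thick. Written out, this is the definition by witnesses in \eqref{eq:witness}.

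\section{Alignment and left multiplications}\label{sec:algebra}

Extend a proper multiplication $\mo$ bilinearly to $\Qd$. Multiplication by a non-zero vector, on either side, is an injective linear map and hence a bijection. The non-zero vectors therefore form a group, and $(\Qd,+,\mo)$ is a division algebra. Let $\psi(x)$ be the matrix of $y\mapsto x\mo y$, and put
\[L(\mo)=\psi(\Qd).\]
This is a $d$-dimensional algebra of matrices. It contains the identity matrix $I$, and each of its non-zero elements has an inverse in $L(\mo)$. We write $\varphi$ in place of $\psi$ for the multiplication $\mt$.

\begin{lemma}\label{lem:align}
For proper multiplications $\mo$ and $\mt$, the following are equivalent:
\begin{enumerate}[label=(\Roman*)]
\item $\mo$ and $\mt$ are aligned;
\item $L(\mo)=L(\mt)$;
\item $L(\mo)Z\subseteq L(\mt)$ for some invertible rational matrix $Z$.
\end{enumerate}
\end{lemma}

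\begin{proof}
By bilinearity, \eqref{eq:aligned} says that $\psi(x\mo v)=\varphi(x\mt w)$ for all $x\in\Qd$. Both $x\mo v$ and $x\mt w$ range over all of $\Qd$, so (I) implies (II).

Assume (II). Let $e\in\Qd$ be the identity for $\mt$, and let $v$ be the inverse of $e$ for $\mo$. The matrices $\psi(x\mo v)$ and $\varphi(x)$ both send $e$ to $x$. Their difference is a singular element of $L(\mt)$, so it is zero. Thus $x\mo v\mo y=x\mt e\mt y$ for all $x$ and $y$. Multiplying $v$ and $e$ by a common denominator gives (I).

Clearly (II) implies (III). If (III) holds, then $Z=IZ\in L(\mt)$, so $L(\mo)\subseteq L(\mt)Z^{-1}=L(\mt)$. Comparing dimensions gives (II).
\end{proof}

For instance, the algebra attached to $\Z[\sqrt c]$ consists of the rational matrices $\left(\begin{smallmatrix}a&cb\\ b&a\end{smallmatrix}\right)$. Different values of $c$ thus give non-aligned multiplications.

\section{Proof of Theorem A}\label{sec:A}

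We start with the ``if'' direction, which is a substitution.

\begin{theorem}\label{thm:if}
If $\mo$ and $\mt$ are aligned, then $d^*_{\mo}=d^*_{\mt}$, and $\X(\mo)=\X(\mt)$ for each $\X\in\{\Thk,\Syn,\PS,\PS^*,\Den,\Den^*\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:aligned}, $(F\mo v)\mo y=F\mt(w\mt y)$, and $|F\mo v|=|F|$. Hence $\Thk(\mo)\subseteq\Thk(\mt)$ and $d^*_{\mo}\leq d^*_{\mt}$. Next, let $G$ be a $\mo$-witness for $F\mo v$ in $A$. Given $x$, some $g\in G$ satisfies
\[A\supseteq(F\mo v)\mo g\mo(v\mo x)=F\mt(w\mt g\mt w)\mt x.\]
So $w\mt G\mt w$ is a $\mt$-witness for $F$ in $A$, and $\PS^*(\mo)\subseteq\PS^*(\mt)$. Symmetry and duality give the rest.
\end{proof}

For the ``only if'' direction, let $\|P\|$ be the largest absolute value of an entry of the matrix $P$, and define
\[\xi_n=\big(2^{(dn+1)^2},\ 2^{(dn+2)^2},\ \dots,\ 2^{(dn+d)^2}\big)\in\Zdz,\qquad n\in\N=\{1,2,\dots\}.\]

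\begin{lemma}[Uniqueness of digits]\label{lem:digits}
Let $P$ and $Q$ be non-zero $d\times d$ integer matrices with $\|P\|\leq n^2$ and $\|Q\|\leq m^2$. If $P\xi_n=Q\xi_m$, then $n=m$ and $P=Q$.
\end{lemma}

\begin{proof}
Each coordinate of $P\xi_n-Q\xi_m$ is a finite sum $\sum_jc_j2^{j^2}$. The $c_j$ are the entries in one row of $P-Q$ if $n=m$, and in one row of $P$ and of $-Q$ if $n\neq m$. In both cases $|c_j|\leq2j^2<2^{2j+1}$. Since the sum vanishes, its first non-zero coefficient $c_j$ would be divisible by $2^{(j+1)^2-j^2}=2^{2j+1}$. So all coefficients vanish. As $P\neq0$, this means that $n=m$ and $P=Q$.
\end{proof}

\begin{theorem}\label{thm:main}
For every family $\mathscr A$ of proper multiplications on $\Zd$ there is a set $B\subseteq\Zdz$ such that
\begin{enumerate}[label=(\Roman*)]
\item $B$ is thick for every member of $\mathscr A$;
\item if $\mo$ is a proper multiplication aligned with no member of $\mathscr A$, then $B\notin\PS(\mo)$ and $d^*_{\mo}(B)=0$.
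\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\mathscr A\neq\emptyset$. A multiplication is given by $d^3$ integers, so $\mathscr A$ is countable. List it as $\mt_1,\mt_2,\dots$, with each member occurring infinitely often, and let $\varphi_n(a)$ be the matrix of $y\mapsto a\mt_ny$. Put
\[B=\bigcup_{n\in\N}B_n,\qquad B_n=\big\{\varphi_n(a)\xi_n\ \big|\ a\in\Zdz,\ \|\varphi_n(a)\|\leq n\big\}.\]
Each $B_n$ is finite. Given $\mt\in\mathscr A$ and $F$, we have $F\mt\xi_n\subseteq B_n$ for all large $n$ with $\mt_n=\mt$. This proves (I). Now let $\mo$ be as in (II).

\begin{claim}
For every $H$ there is a $k\in\N$ such that, for all $z\in k\Zdz$, the set $H_z=\{h\in H\mid h\mo z\in B\}$ does not span $\Qd$.
\end{claim}

Choose $q\in\N$ so that the matrices $R_h=q\psi(h)^{-1}$, $h\in H$, have integer entries, and choose $N\in\N$ with $N\geq d\|R_h\|$ for all $h\in H$. Take $k$ so large that $k\Zdz$ misses the finite set $B_1\cup\dots\cup B_N$.

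Let $z\in k\Zdz$ and $h\in H_z$. Then $h\mo z\in k\Zdz$, so $\psi(h)z=P_h\xi_n$ for some $n>N$ and some non-singular integer matrix $P_h\in L(\mt_n)$ with $\|P_h\|\leq n$. Hence
\[qz=(R_hP_h)\,\xi_n,\qquad\|R_hP_h\|\leq n^2.\]
The vector $qz$ does not depend on $h$. By Lemma \ref{lem:digits}, neither does the index $n$ or the invertible matrix $Z=R_hP_h$. Thus $\psi(h)Z=qP_h\in L(\mt_n)$ for all $h\in H_z$. If $H_z$ spanned $\Qd$, we would get $L(\mo)Z\subseteq L(\mt_n)$, and Lemma \ref{lem:align} would make $\mo$ aligned with $\mt_n$. This proves the claim.

\smallskip
For $M\in\N$ let $G_M=\{(t,t^2,\dots,t^d)\mid t=1,\dots,M\}$. Any $d$ points of $G_M$ span $\Qd$, by Vandermonde's determinant. The same is then true of $f\mo G_M$ for each $f\in\Zdz$.

Given $F$, put $M=d|F|$ and apply the claim to $H=F\mo G_M$. Let $x\in\Zdz$. For each $f\in F$, fewer than $d$ points $g\in G_M$ satisfy $f\mo g\mo kx\in B$. Hence there is a $g\in G_M$ for which $F\mo kg\mo x=F\mo g\mo kx$ misses $B$. So $kG_M$ is a witness for $F$ in $\Zdz\setminus B$, and $B\notin\PS(\mo)$.

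Finally, apply the claim to $H=G_M$ with $M$ arbitrary. Every set $kG_M\mo x$ has fewer than $d$ points in $B$, so $d^*_{\mo}(B)<d/M$. Hence $d^*_{\mo}(B)=0$.
\end{proof}

The set \eqref{eq:example} is $B$ for the family consisting of the multiplication of $\Z[\sqrt c]$.

\begin{corollary}\label{cor:onlyif}
If $\mo$ and $\mt$ are not aligned and $\X\in\{\Thk,\Syn,\PS,\PS^*,\Den,\Den^*\}$, then neither of $\X(\mo)$ and $\X(\mt)$ contains the other.
\end{corollary}

\begin{proof}
Take $\mathscr A=\{\mt\}$ in Theorem \ref{thm:main}. Since $\Thk\subseteq\PS\cap\Den$, the set $B$ lies in $\X(\mt)\setminus\X(\mo)$ for $\X=\Thk,\PS,\Den$. Now use symmetry and duality.
\end{proof}

Theorem A is the case $\X=\PS^*$ of Theorem \ref{thm:if} and Corollary \ref{cor:onlyif}. The proof of the corollary applies equally to the class of central sets and to its dual, because thick sets are central and central sets are piecewise syndetic \cite[Chapter 4]{HS}.

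\section{Proof of Theorem B}\label{sec:B}

For a sequence $(y_i)$ and a non-empty finite set $\alpha\subseteq\N$, let $y_\alpha$ be the $\mo$-product of the $y_i$, $i\in\alpha$, in increasing order of index. The next theorem contains both Theorems 6.1 and 6.2 of \cite{BG}. As there, we use homogeneity and choose the generators generically, one at a time. The auxiliary matrix equations and case analyses are avoided by setting variables equal to the identity, a standard device for polynomial identities.

\begin{theorem}\label{thm:ip}
Let $\mo\neq\mt$ be proper multiplications. There is a sequence $(a_n)$ in $\Zdz$ such that $a_\alpha\mt a_\beta=a_\gamma$ holds only if $\mt=\moop$ and $\max\beta<\min\alpha$.
\end{theorem}

\begin{proof}
Call a triple $(\alpha,\beta,\gamma)$ of non-empty finite subsets of $\N$ \emph{forbidden} unless $\mt=\moop$ and $\max\beta<\min\alpha$. For $n\geq0$, say that $a_1,\dots,a_n\in\Zdz$ \emph{force} the triple if, once $y_i=a_i$ for $i\leq n$, the equation
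\begin{equation}\label{eq:triple}
y_\alpha\mt y_\beta=y_\gamma
\end{equation}
holds identically in the \emph{free} variables $y_i\in\Qd$, $i>n$. It suffices to construct a sequence no initial segment of which forces a forbidden triple.

\begin{claim}
If $a_1,\dots,a_n$ force a forbidden triple, then they force a forbidden triple of subsets of $\{1,\dots,n+2\}$. If $n=0$, the new triple can be taken to be $(\{1\},\{2\},\{1,2\})$ or $(\{2\},\{1\},\{1,2\})$.
\end{claim}

The two sides of \eqref{eq:triple} are non-zero and homogeneous in each free variable, so their degrees agree. That is, the free indices of $\gamma$ are the disjoint union of those of $\alpha$ and those of $\beta$. Keep the least free index of $\alpha$ and the greatest free index of $\beta$, where these exist, and set every other free variable equal to the identity of $(\Qd,\mo)$. This deletes the other free indices, leaves all three sets non-empty, and changes neither $\min\alpha$ nor $\max\beta$. Renumbering the surviving free indices in order, starting from $n+1$, proves the claim.

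For $n=0$, the first triple in the claim is forced only if $\mt=\mo$. The second is forced only if $\mt=\moop$, and then it is not forbidden. So the empty sequence forces no forbidden triple.

Suppose that $a_1,\dots,a_{n-1}$ force no forbidden triple. For each of the finitely many forbidden triples in $\{1,\dots,n+2\}$, the difference of the two sides of \eqref{eq:triple} is then a non-zero polynomial map of $(y_n,y_{n+1},y_{n+2})$. Choose an integer point with $y_n\neq0$ at which none of these maps vanishes, and let $a_n$ be its $y_n$-component. By the claim, $a_1,\dots,a_n$ force no forbidden triple.
\end{proof}

\begin{proof}[Proof of Theorem B]
Reversing the order of the generators shows that $\IP_r(\mo)=\IP_r(\moop)$. Suppose that $\mt\notin\{\mo,\moop\}$, and let $A$ be the set of all products $a_\alpha$ from Theorem \ref{thm:ip}. Then $A\in\IP(\mo)\subseteq\IP_r(\mo)$. On the other hand, $A$ contains no solution of $x\mt y=z$, so $A\notin\IP_r(\mt)$ for $r\geq2$. Now pass to duals.
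\end{proof}

The same set shows that $\IP(\mo)\not\subseteq\IP(\mt)$ whenever $\mo\neq\mt$. Indeed, if $a_{\alpha_1},a_{\alpha_2},\dots$ generated an IP set for $\mt$ inside $A$, then Theorem \ref{thm:ip} would give $\max\alpha_{i+1}<\min\alpha_i$ for all $i$, an infinite descent in $\N$. Thus the class $\IP^*$ determines the multiplication.

\section{Proof of Corollary C}\label{sec:C}

As in \cite[Section 7]{BG}, we pull $\mo$ back along $T$. Let $q=\det T$, let $U$ be the integer matrix $qT^{-1}$, and define $x\mt y=U(Tx\mo Ty)$. Then
\begin{equation}\label{eq:transport}
T(f\mt g\mt x)=q^2\,(Tf\mo Tg\mo Tx)
\end{equation}
for either bracketing of the left side. So $\mt$ is a proper multiplication. Since $\varphi(x)=qT^{-1}\psi(Tx)T$, we have $L(\mt)=T^{-1}L(\mo)T$.

\begin{lemma}\label{lem:transport}
A set $A\subseteq\Zdz$ lies in $\PS^*(\mt)$ if and only if $TA$ lies in $\PS^*(\mo)$.
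\end{lemma}

\begin{proof}
By \eqref{eq:transport},
\[T(UF\mt g\mt Ux)=F\mo q^4Tg\mo x,\qquad T(F\mt Ug\mt x)=TF\mo g\mo q^3Tx.\]
By the first identity, if $G$ is a $\mt$-witness for $UF$ in $A$, then $q^4TG$ is a $\mo$-witness for $F$ in $TA$. By the second, if $G$ is a $\mo$-witness for $TF$ in $TA$, then $UG$ is a $\mt$-witness for $F$ in $A$.
\end{proof}

\begin{proof}[Proof of Corollary C]
By Lemma \ref{lem:transport}, $T$ preserves $\PS^*(\mo)$ exactly when $\PS^*(\mo)\subseteq\PS^*(\mt)$. By Theorem \ref{thm:if}, Corollary \ref{cor:onlyif} and Lemma \ref{lem:align}, this is equivalent to $L(\mo)=T^{-1}L(\mo)T$. Equation \eqref{eq:normalize} reads $T\psi(x)T^{-1}=\psi(w)/c$. The condition in the corollary therefore says that $TL(\mo)T^{-1}\subseteq L(\mo)$, and this inclusion is an equality by dimension.
\end{proof}

\end{document}
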